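\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\theoremstyle{definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}

\title{An Elementary Proof of the Upper Bound for Cancellative Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two families $\A,\B$ of subsets of an $n$-element set form a cancellative pair if, for $A\in\A$ and $B\in\B$, the union $A\cup B$ together with either of the two sets determines the other. Janzer proved with the help of a computer that $|\A||\B|\leq 2.2682^n$, and Fang and Huang recently obtained the sharp bound $2.25^n$ using entropy and matrix scaling. We give a one-page proof of the sharp bound, and hence of Janzer's theorem, that uses only induction and the Cauchy--Schwarz and AM--GM inequalities. The method also gives the optimal exponential bound for uniform pairs.
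\end{abstract}

\section{Introduction}

Let $\A$ and $\B$ be families of subsets of an $n$-element set $S$. Following Holzman and K\"orner \cite{HK}, we call $(\A,\B)$ \textit{cancellative} if all $A,A'\in\A$ and $B,B'\in\B$ satisfy
\[
A\cup B=A'\cup B\implies A=A'\qquad\text{and}\qquad A\cup B=A\cup B'\implies B=B'.
\]
In terms of differences, this says that
\begin{equation}\label{def}
\begin{split}
&\text{for each fixed $B\in\B$, the sets $A\setminus B$ ($A\in\A$) are distinct, and}\\
&\text{for each fixed $A\in\A$, the sets $B\setminus A$ ($B\in\B$) are distinct.}
\end{split}
\end{equation}
The problem is to bound $|\A||\B|$. Tolhuizen \cite{Tol} constructed cancellative pairs with $\A=\B$ and $|\A||\B|=(9/4-o(1))^n$. For such \textit{symmetric} pairs, Frankl and F\"uredi \cite{FF} had already shown that the constant $9/4$ cannot be exceeded.\bigskip

For general pairs, Holzman and K\"orner \cite{HK} combined an entropy inequality with induction to get an upper bound of about $2.3264^n$. Janzer \cite{Jan} lowered this to $2.2682^n$ by reducing to uniform pairs and iterating an optimisation problem on a computer. In 2026, Fang and Huang \cite{FH} closed the gap by proving that $|\A||\B|\leq(9/4)^n$. They apply Sinkhorn's theorem to the matrix $(3^{-|A\cup B|})$ to couple the two families, enlarge the union at random, and reduce to a one-coordinate entropy inequality that is verified by calculus. Chang \cite{Chang} gave a second proof, which keeps the Sinkhorn scaling and replaces entropy by a hypercontractive estimate.\bigskip

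The purpose of this paper is to give an elementary proof of the Fang--Huang bound, and thus of Janzer's theorem. It needs no entropy, matrix scaling, calculus or reduction to uniform pairs, and it quotes no earlier result. One step is taken from \cite{HK,Jan}: if many members of both families avoid some element, we discard the other members and delete the element. The new idea is to count sets with weights. This provides a second move, in which we share a unit of weight at that element between the two families. One of the two moves always retains at least $4/9$ of the product of the total weights, and once every element has been treated, the product is at most $1$.\bigskip

Cancellative pairs are also studied because they include the \textit{recovering} pairs, in which $A\setminus B$ alone determines $A$ and $B\setminus A$ alone determines $B$. The sandglass conjecture \cite{AS} predicts that $|\A||\B|\leq 2^n$ for these. We comment on them, and on uniform and symmetric pairs, in Section \ref{remarks}.

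\section{Proof of the upper bound}

Given non-negative real numbers $x=(x_i)_{i\in S}$, define the \textit{weight} of a set $A\subseteq S$ and of a family $\A$ by
\[
w_x(A)=\prod_{i\in S\setminus A}x_i,\qquad w_x(\A)=\sum_{A\in\A}w_x(A).
\]
(Empty products equal $1$.) If every $x_i$ is $1$, then $w_x(\A)=|\A|$. We weight $\A$ using $x$, and $\B$ using a second non-negative vector $y$.

\begin{lemma}\label{base}
If $(\A,\B)$ is cancellative and $x_i+y_i=1$ for all $i\in S$, then $w_x(\A)\,w_y(\B)\leq 1$.
\end{lemma}

\begin{proof}
For $A\in\A$ and $B\in\B$, put
\[
K(A,B)=\prod_{i\in A\setminus B}y_i\prod_{i\notin A\cup B}x_i,\qquad
L(A,B)=\prod_{i\in B\setminus A}x_i\prod_{i\notin A\cup B}y_i.
\]
Fix $B$. By \eqref{def}, different sets $A$ give different terms $K(A,B)$ of the expansion of $\prod_{i\notin B}(x_i+y_i)=1$. Hence $\sum_A K(A,B)\leq 1$. In the same way, $\sum_B L(A,B)\leq 1$ for each fixed $A$.

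Collecting the factors $x_i$ and the factors $y_i$ shows that $K(A,B)L(A,B)=w_x(A)w_y(B)$. So the number $W=w_x(\A)w_y(\B)$ satisfies, by the Cauchy--Schwarz inequality,
\begin{align*}
W^2&=\Big(\sum_{A,B}\sqrt{w_y(B)K(A,B)}\,\sqrt{w_x(A)L(A,B)}\Big)^2\\
&\leq\Big(\sum_{A,B}w_y(B)K(A,B)\Big)\Big(\sum_{A,B}w_x(A)L(A,B)\Big)\leq w_y(\B)\,w_x(\A)=W.\qedhere
\end{align*}
\end{proof}

We now show that each element with $x_i=y_i=1$ costs a factor of at most $9/4$.

\begin{proposition}\label{key}
Let $(\A,\B)$ be a cancellative pair over $S$, and let $T\subseteq S$. Suppose that $x_i=y_i=1$ for $i\in T$ and $x_i+y_i=1$ for $i\in S\setminus T$. Then
\[
w_x(\A)\,w_y(\B)\leq(9/4)^{|T|}.
\]
\end{proposition}

\begin{proof}
We use induction on $|T|$, for all ground sets, pairs and weights at once. Lemma \ref{base} is the case $T=\emptyset$. Otherwise pick $j\in T$, and write $W=w_x(\A)w_y(\B)$, which we may assume is positive. Let $\A_j$ and $\B_j$ consist of the members of $\A$ and $\B$ that avoid $j$, and put
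\[
p=w_x(\A_j)/w_x(\A),\qquad q=w_y(\B_j)/w_y(\B).
\]
It suffices to prove that $\frac49W\leq(9/4)^{|T|-1}$.\medskip

\textit{Case 1: $pq\geq 4/9$.} The pair $(\A_j,\B_j)$ is cancellative over $S\setminus\{j\}$. Since $x_j=y_j=1$, deleting $j$ from the ground set does not change the weights of its sets. By induction,
\[
\tfrac49W\leq pqW=w_x(\A_j)\,w_y(\B_j)\leq(9/4)^{|T|-1}.
\]

\textit{Case 2: $pq<4/9$.} Choose $u,v\geq 0$ with $u+v=1$ and $pv=qu$. (Take $u=p/(p+q)$, or any $u\in[0,1]$ if $p=q=0$.) By the AM--GM inequality,
\[
pv=qu=\sqrt{pq}\,\sqrt{uv}\leq\tfrac23\cdot\tfrac12=\tfrac13.
\]
Obtain $x',y'$ from $x,y$ by changing $x_j$ to $u$ and $y_j$ to $v$. This multiplies $w_x(\A)$ by $(1-p)+pu=1-pv\geq 2/3$, and it multiplies $w_y(\B)$ by $(1-q)+qv=1-qu\geq 2/3$. As $x'_j+y'_j=1$, the induction hypothesis applies to $x',y'$ and $T\setminus\{j\}$, giving
\[
\tfrac49W\leq w_{x'}(\A)\,w_{y'}(\B)\leq(9/4)^{|T|-1}.\qedhere
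\]
\end{proof}

Taking $T=S$ gives the bound of Fang and Huang \cite{FH}, and with it that of Janzer \cite{Jan}.

\begin{theorem}\label{main}
Every cancellative pair $(\A,\B)$ over an $n$-element set satisfies $|\A||\B|\leq(9/4)^n$. In particular, $|\A||\B|\leq 2.2682^n$.\qed
\end{theorem}

\section{Remarks}\label{remarks}

\paragraph{Uniform pairs}
A pair is \textit{$k$-uniform} if all members of both families have size $k$. Let $c_k(n)$ be the largest value of $|\A||\B|$ for a $k$-uniform cancellative pair over an $n$-element set. It is known that $c_k(n)=4^{n-k}$ for $k\leq n\leq 2k$, but for $n/k>2$ the upper and lower bounds compared in \cite[Section 3]{Jan} leave a gap. The following variant of Proposition \ref{key}, which is not needed for Theorem \ref{main}, closes it.

\begin{proposition}\label{general}
Let $(\A,\B)$ be a cancellative pair over $S$, let $T\subseteq S$ and let $t\geq 1/2$. If $x_i=y_i=t$ for $i\in T$ and $x_i+y_i=1$ for $i\in S\setminus T$, then $w_x(\A)\,w_y(\B)\leq(t+1/2)^{2|T|}$.
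\end{proposition}

\begin{proof}
We again use induction on $|T|$, starting from Lemma \ref{base}. Pick $j\in T$ and put $C=(t+1/2)^{2|T|-2}$. Write $w_x(\A)=a_0+ta_1$ and $w_y(\B)=b_0+tb_1$, where $a_1$ and $b_1$ are the weights of $\A_j$ and $\B_j$ over $S\setminus\{j\}$. The two moves used above give
\begin{equation}\label{moves}
a_1b_1\leq C\qquad\text{and}\qquad(a_0+ua_1)(b_0+vb_1)\leq C\quad\text{whenever $u,v\geq0$ and $u+v=1$.}
\end{equation}
We claim that $\sigma=a_0b_1+a_1b_0$ is at most $C$. Indeed, if $\sigma>0$, take $u=a_1b_0/\sigma$ and $v=a_0b_1/\sigma$. Then, by Cauchy--Schwarz,
\[
C\geq(a_0+ua_1)(vb_1+b_0)\geq\big(\sqrt{va_0b_1}+\sqrt{ua_1b_0}\big)^2=(v+u)^2\sigma=\sigma.
\]
Combining this with \eqref{moves} for $u=v=1/2$, we get
\[
(a_0+ta_1)(b_0+tb_1)=(a_0+\tfrac12a_1)(b_0+\tfrac12b_1)+(t-\tfrac12)\sigma+(t^2-\tfrac14)a_1b_1\leq(t+\tfrac12)^2C.\qedhere
\]
\end{proof}

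\begin{corollary}\label{uniform}
If $k\geq1$ and $n\geq 2k$, then
\[
c_k(n)\leq\left(\frac{n^n}{2^k\,k^k\,(n-k)^{n-k}}\right)^2.
\]
\end{corollary}

\begin{proof}
For a $k$-uniform pair, Proposition \ref{general} with $T=S$ reads $t^{2(n-k)}|\A||\B|\leq(t+1/2)^{2n}$. Take $t=(n-k)/(2k)$.
\end{proof}

Tolhuizen's construction \cite{Tol} gives $c_k(n)\geq\big(\nu\,2^{-k}\binom nk\big)^2$ for an absolute constant $\nu>0$. Since $\binom nk\geq\frac{1}{n+1}\cdot\frac{n^n}{k^k(n-k)^{n-k}}$, Corollary \ref{uniform} is sharp up to a factor polynomial in $n$.

\paragraph{The symmetric case}
If $\A=\B$ and $x=y$, then $p=q$ in the proof of Proposition \ref{key}, and we may always take $u=v=1/2$. Lemma \ref{base} is then needed only for weights $1/2$. For $k$-uniform pairs that case is the observation $|\A||\B|\leq4^{n-k}$, on which the arguments of \cite{FF,Jan} also build. For general pairs, the inductive step needs unequal shares. For instance, if $p=1$ and $q=2/5$, then deleting $j$ and sharing its weight equally each retain only $2/5$ of $W$.

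We note that the Cauchy--Schwarz step in Lemma \ref{base} is an instance of the classical Schur test. Chang \cite{Chang} also combines a row estimate with a column estimate by Cauchy--Schwarz, though the estimates themselves are different.

\paragraph{Recovering pairs}
Theorem \ref{main} applies to recovering pairs, but for these more is known. Combined with a result of Mond, Souza and Versteegen \cite{MSV}, it gives $|\A||\B|\leq2.2499^n$, as observed in \cite{FH}. Costa \cite{Costa} has improved this to $2.23949^n$. Both deductions use the bound $(9/4)^n$ as an input, so the proof above can be substituted there.

\end{document}
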